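# Kerr black hole in canonically deformed space-time: an exact operator treatment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kerr black hole on canonically deformed space-time, with the deformation directed along the rotation axis. The coordinates are kept as operators and nothing is expanded in the deformation parameter. We show that the deformed wave equation is globally well posed, and from it we derive the horizons, the ergosphere and the local Hawking temperature in closed form. We also find a minimal mass and the entropy, and determine where the first law holds.

## 1 Introduction

Noncommuting space-time coordinates were introduced by Snyder [1]. Arguments from quantum gravity [2] and string theory [3] later suggested that they appear near the Planck scale. Their commutator is usually taken to be constant, linear or quadratic in the coordinates. The constant case is called canonical, and its symmetry is the twisted Poincaré Hopf algebra of [4].

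Black holes on such spaces have been approached in several ways. One can smear the source and keep a commutative geometry [5, 6]. One can expand in the deformation parameter $\theta$ using the Seiberg–Witten map [7, 8]. The recent Kerr calculation [8] is of second order, and its corrections to the temperature and entropy have poles at the horizon. Twists containing a Killing vector allow exact backgrounds [9, 10] and have been applied to rotating black holes [11], but the Cartesian spatial twist contains no Killing vector. Ho, Shao and Yoda [12] have treated a two-dimensional model of collapse nonperturbatively, with time and radius noncommuting.

One can also substitute noncommuting coordinates into the classical metric [13]. Daszkiewicz and Walczyk [14] did this for the Kerr solution. They solved the horizon and ergosurface equations with positions and momenta treated as numbers, and inserted the roots into the classical formulas for temperature and entropy. Their results depend on an unspecified momentum and are not tied to the propagation of any field.

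In this article we carry out the substitution at the operator level and derive these quantities from the wave equation. The results are exact in $\theta$ and, to our knowledge, new.

1. Waves evolve uniquely for all time, with no boundary condition at the ring singularity or the inner horizon.
2. There are finitely many horizons, given by the quartic equation (21), and there is none below a minimal mass. The surface $\Delta=0$ used in [14] is not a horizon.
3. No bounded region confines the field, so there is no event horizon in the strict sense.
4. Each outer horizon has the finite, momentum-independent temperature (28).
5. The first law can be integrated at fixed rotation parameter, which gives the entropy (30). It cannot be integrated for general variations.

For zero spin, the horizon equation and the temperature turn out to be those of Hayward's regular black hole [15].

We proceed in three steps. We write the Kerr metric in Kerr–Schild form and, as in [12], deform the underlying Minkowski space. We then order the operators so that the Kerr–Schild vector stays exactly null. Finally we analyze the wave equation in the oscillator basis of the noncommutative plane. As in [13, 14], the metric is defined by substitution, and no deformed Einstein equation is solved.

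Section 2 describes the deformed Minkowski space and Section 3 recalls the Kerr metric. Section 4 contains the results and their proofs, and Section 5 discusses their scope. We set $G=c=\hbar=k_B=1$ and use the signature $(-,+,+,+)$.

## 2 Canonically deformed Minkowski space-time

The twist $\exp(\frac i2\theta^{\mu\nu}P_\mu\otimes P_\nu)$ leads to the relations $[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}$ and leaves the derivatives $\partial_\mu$ undeformed [4]. As in [14] we take $\theta^{0i}=0$. After a rotation,

$$[\hat x,\hat y]=i\theta,\qquad\theta>0,\tag{1}$$

while $t$ and $z$ are central. With $p_j=-i\partial_j$, left and right multiplication by the coordinates act on fields as

$$\hat x=x-\tfrac\theta2p_y,\quad \hat y=y+\tfrac\theta2p_x,\qquad \check x=x+\tfrac\theta2p_y,\quad \check y=y-\tfrac\theta2p_x .\tag{2}$$

The operators $b=(\hat x+i\hat y)/\sqrt{2\theta}$ and $d=(\check x-i\check y)/\sqrt{2\theta}$ are two independent annihilation operators. Their number states form the standard matrix basis of $L^2(\mathbb R^2)$ [16]. From (2),

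$$\hat\rho^2:=\hat x^2+\hat y^2=\theta(2b^\dagger b+1),\qquad L:=xp_y-yp_x=d^\dagger d-b^\dagger b,\tag{3}$$

$$\partial_+:=\partial_x+i\partial_y=\sqrt{2/\theta}\,(b-d^\dagger),\qquad \partial_-:=\partial_x-i\partial_y=\sqrt{2/\theta}\,(d-b^\dagger).\tag{4}$$

In the sector $L=m$ we use the basis $|n\rangle$ with $b^\dagger b=n\ge\max(0,-m)$, and we call $n$ the *level*. Then

$$\hat\rho^2|n\rangle=\lambda_n|n\rangle,\quad \lambda_n=(2n+1)\theta,\qquad bd\,|n\rangle=\sqrt{n(n+m)}\,|n-1\rangle.\tag{5}$$

The transverse Laplacian $\nabla_\perp^2=\partial_-\partial_+$ is a tridiagonal matrix with entries $O(n+1)$.

## 3 Kerr black hole

The Kerr metric with mass $M>0$ and angular momentum $J=Ma$ has the Kerr–Schild form [17]

$$g_{\mu\nu}=\eta_{\mu\nu}+F\ell_\mu\ell_\nu,\qquad \ell^\mu=\Big(-1,\frac{rx+ay}{R},\frac{ry-ax}{R},u\Big),\qquad F=\frac{2Mr}{\Sigma}.\tag{6}$$

Here $R=r^2+a^2$, $u=z/r$ and $\Sigma=r^2+a^2u^2$. The radius $r\ge0$ is defined in terms of $z$ and $\rho^2=x^2+y^2$ by

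$$\frac{\rho^2}{R}+\frac{z^2}{r^2}=1 .\tag{7}$$

Solving this equation gives

$$\Sigma^2=(\rho^2+z^2-a^2)^2+4a^2z^2,\qquad 2r^2=\rho^2+z^2-a^2+\Sigma .\tag{8}$$

We also need the following identities, where the derivatives are taken at fixed $\rho$:

$$u^2=1-\frac{\rho^2}R,\qquad\Sigma=R-\frac{a^2\rho^2}R,\qquad\partial_zr=\frac{Ru}\Sigma,\qquad\partial_zu=\frac{r(1-u^2)}{\Sigma}.\tag{9}$$

The metric is singular on the ring $\rho=|a|$, $z=0$. The horizons $r_\pm=M\pm\sqrt{M^2-a^2}$ are the roots of $\Delta=R-2Mr$, and the ergoregion is $F>1$. With $R_+=r_+^2+a^2$, the angular velocity, temperature and entropy are

$$\Omega=\frac a{R_+},\qquad T=\frac{r_+-r_-}{4\pi R_+},\qquad S=\pi R_+ .\tag{10}$$

Since $\det g=-1$, the scalar wave equation is $\partial_\mu g^{\mu\nu}\partial_\nu\Phi=0$.

## 4 Noncommutative Kerr black hole

### The metric and the wave equation

We take the rotation axis to be the central direction $z$. This keeps the deformed object axisymmetric, and for $a=0$ it is no restriction. We assume throughout that $a^2\ne\lambda_n$ for all $n$.

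The functions $r,R,u,\Sigma,F$ depend only on $\rho^2$ and $z$. Since $\hat\rho^2$ and $z$ commute, these functions become operators without any ordering problem: on level $n$ one puts $\rho^2=\lambda_n$. In the remaining components of $\ell^\mu$ we place the functions on the left:

$$\hat\ell^x\pm i\hat\ell^y=\frac{1}{r\pm ia}(\hat x\pm i\hat y),\qquad \hat\ell^z=u,\qquad\hat\ell^t=-1 .$$

By (3) and (9),

$$\sum_{i=x,y,z}\hat\ell^i\hat\ell^{i\dagger}=\frac{\theta(bb^\dagger+b^\dagger b)}{R}+u^2=1.\tag{11}$$

Hence $\hat\ell_\mu\hat\ell^{\mu\dagger}=0$, and the Hermitian metrics

$$\hat g_{\mu\nu}=\eta_{\mu\nu}+\hat\ell_\mu^\dagger F\hat\ell_\nu,\qquad \hat g^{\mu\nu}=\eta^{\mu\nu}-\hat\ell^{\mu\dagger}F\hat\ell^\nu\tag{12}$$

are exact inverses of each other.

The action $-\int dt\,\langle\partial_\mu\Phi,\hat g^{\mu\nu}\partial_\nu\Phi\rangle$ gives the equation $\partial_\mu\hat g^{\mu\nu}\partial_\nu\Phi=0$. Write $\hat\ell^\mu\partial_\mu=-\partial_t+u\partial_z+W$. Using (4),

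$$W=\frac1{r+ia}(bd-bb^\dagger)+\frac1{r-ia}(b^\dagger b-b^\dagger d^\dagger).\tag{13}$$

With a prime denoting $\partial_z$, the wave equation becomes

$$-(1+F)\partial_t^2\Phi+2Fu\,\partial_t\partial_z\Phi+(1-Fu^2)\partial_z^2\Phi+A\,\partial_t\Phi+B\,\partial_z\Phi+(\nabla^2_\perp+D)\Phi=0,\tag{14}$$

where

$$A=(Fu)'+FW-W^\dagger F,\qquad B=-(Fu^2)'+W^\dagger Fu-FuW,\qquad D=W^\dagger FW-(FuW)'.$$

This equation preserves $m$. We fix $m$ and allow constants $C$ to depend on $m,M,a,\theta$. Then (14) is a chain of wave equations in $(t,z)$, one for each level, coupled only through terms of lower order in $\partial_t,\partial_z$. The characteristic speeds on level $n$ are

$$v^\pm=\frac{-Fu\pm\sqrt{1+F(1-u^2)}}{1+F}.\tag{15}$$

We now bound the coefficients. By (8) and (9), on level $n$ we have $\Sigma\ge|\lambda_n-a^2|$, $r^2\le\Sigma$ and $R\ge\lambda_n$. Therefore, uniformly in $z$,

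$$F+|F'|\le\frac{C}{\sqrt{n+1}},\qquad |r'|+|u'|\le C,\qquad |W_{nj}|+|W_{nj}'|\le C\sqrt{n+1}.\tag{16}$$

On levels with $\lambda_n<a^2$ the function $u$ jumps at $z=0$. It always appears multiplied by $F$, which vanishes there, so $Fu$, $Fu^2$, $FuW$ and $v^\pm$ are Lipschitz.

It follows from (4) and (16) that $A$, $B$, $W^\dagger F$, $(FuW)'$ and $F\partial_-$ are bounded operators. Moreover (11) gives $\|W\Phi\|\le\|\nabla_\perp\Phi\|$. Consequently

$$\|D\Phi\|+\|F\nabla_\perp^2\Phi\|\le C(\|\nabla_\perp\Phi\|+\|\Phi\|).\tag{17}$$

### Global evolution

We use a standard estimate in a scale of spaces, which goes back to Ovsyannikov [18]. For a sequence $\chi=(\chi_n)$ put $\|\chi\|_s^2=\sum_ne^{2sn}\|\chi_n\|^2$. Call a matrix *admissible* if its entries vanish for $|n-j|>2$ and are bounded by $C\sqrt{n+1}$ in row $n$.

For $0<\delta\le1$ we have $\sqrt{n+1}\,e^{-\delta n}\le C\delta^{-1/2}$. So an admissible matrix maps the norm $s$ to the norm $s-\delta$ with bound $C\delta^{-1/2}$, locally uniformly in $s$. Dividing the loss $\delta$ among $k$ factors, we see that the $k$-th term of the Picard series on an interval of length $\tau$ is bounded by

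$$\frac{(C\tau)^k(k/\delta)^{k/2}}{k!}.\tag{18}$$

This is summable for every $\tau$. Thus linear equations with an admissible right-hand side have solutions, and the same bound shows that they are unique.

Put $\chi^\pm=\partial_t\Phi+v^\mp\partial_z\Phi$. By (15) and (16) this change of variables is bounded and boundedly invertible. Dividing (14) by $1+F$ gives

$$(\partial_t+v^\pm\partial_z)\chi^\pm=\nabla_\perp^2\Phi+e^\pm,\tag{19}$$

$$e^\pm=\frac1{1+F}\big(A\partial_t\Phi+B\partial_z\Phi+D\Phi-F\nabla^2_\perp\Phi\big)+v^\pm(v^\mp)'\partial_z\Phi .$$

Regard $(\chi^+_n,\chi^-_n,\sqrt{n+1}\,\Phi_n)$ as independent unknowns in $L^2(dz)$, and add the equation that expresses $\partial_t\Phi$ through $\chi^\pm$. The difference of the two equations (19) shows that the relation between $\chi^\pm$ and $\partial_z\Phi$ is preserved in time, so this system is equivalent to (14).

Its right-hand side is admissible. Its left-hand side generates a flow of norm at most $e^{C|t|}$ on each level, because $v^\pm$ are uniformly Lipschitz. By (18), data supported on finitely many levels have a global solution with all norms $\|\cdot\|_s$ finite. Solutions are unique in each of these norms.

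For such a solution, let

$$\mathcal E=\tfrac12\|\chi^+\|^2+\tfrac12\|\chi^-\|^2+\|\nabla_\perp\Phi\|^2+\|\Phi\|^2 .$$

This is equivalent to the squared $H^1\times L^2$ norm of $(\Phi,\partial_t\Phi)$. By (17), $\|e^\pm\|^2\le C\mathcal E$. Since $\chi^++\chi^--2\partial_t\Phi=-2Fu(1+F)^{-1}\partial_z\Phi$, equations (19) and (17) give

$$\dot{\mathcal E}=-2\,\mathrm{Re}\Big\langle\partial_z\Phi,\frac{u}{1+F}F\nabla_\perp^2\Phi\Big\rangle+O(\mathcal E)=O(\mathcal E).$$

Data on finitely many levels are dense in $H^1\times L^2$, and every solution of finite energy has finite norm $\|\cdot\|_s$ for $s<0$. We obtain the following.

**Result 1.** *In each sector $m$, all data in $H^1(\mathbb R^3)\times L^2(\mathbb R^3)$ have a unique solution of (14) for all $t\in\mathbb R$, and $\mathcal E(t)\le e^{C|t|}\mathcal E(0)$.*

The ring causes no difficulty because $a^2$ is not in the spectrum of $\hat\rho^2$. For $a=0$ all coefficients are smooth.

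### Horizons

We call a value of $z$ a *horizon* if the operator $\hat g^{zz}=1-Fu^2$ is not invertible there. These are the places where a characteristic of (14) stands still. We show below that they are also the only points, apart from $z=0$, where stationary modes can be singular.

By reflection symmetry we may take $z>0$. Then $v^-<0$, and $v^+$ has the sign of $\hat g^{zz}$. On level $n$ the radius increases with $z$ and covers the range $r>0$, $R>\lambda_n$. From (9),

$$\hat g^{zz}=1-\frac M{\mathcal M_n(r)},\qquad \mathcal M_n(r)=\frac R{2r}+\frac{\lambda_nr}{2(R-\lambda_n)}.\tag{20}$$

The horizon equation $\mathcal M_n(r)=M$ is therefore

$$\boxed{(r^2+a^2-\lambda_n)(r^2-2Mr+a^2)+\lambda_nr^2=0.}\tag{21}$$

The function $\mathcal M_n$ diverges at both ends of its range. With $\epsilon=a^2-\lambda_n$,

$$r^3\partial_r^2\mathcal M_n=a^2+\lambda_n\frac{r^4(r^2-3\epsilon)}{(r^2+\epsilon)^3}.$$

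For $\epsilon<0$ this is clearly positive. For $\epsilon>0$ the fraction has modulus below one and $\lambda_n<a^2$, so it is again positive. Hence $\mathcal M_n$ is strictly convex and has a single minimum value $M_n(a)$.

Next, $\mathcal M_{n+1}>\mathcal M_n>R/2r\ge|a|$. Putting $w=R/r$ and using $\lambda_n<R\le w^2$, we also find

$$2\mathcal M_n=w+\frac{\lambda_n}{w(1-\lambda_n/R)}\ge\frac{w^3}{w^2-\lambda_n}\ge\frac{3\sqrt3}{2}\sqrt{\lambda_n}.$$

Both inequalities are equalities exactly when $a=0$ and $r^2=3\lambda_n$. This proves the following.

**Result 2.** *Level $n$ has two simple horizons $r_n^-<r_n^+$ if $M>M_n(a)$, one degenerate horizon if $M=M_n(a)$, and none otherwise. The thresholds increase with $n$ and satisfy*

$$M_n(a)>|a|,\qquad M_n(a)\ge\tfrac{3\sqrt3}4\sqrt{(2n+1)\theta},\tag{22}$$

*with equality only for $a=0$. So the horizons are finite in number, and they are nested:*

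$$r_-<r_0^-<r_1^-<\dots<r_1^+<r_0^+<r_+ .$$

Between $r_n^-$ and $r_n^+$ both characteristics of level $n$ move inwards.

We shall need the fact that no other horizon lies at the same value of $z$ as an outer horizon $r_n^+$. At any horizon $Fu^2=1$, which gives $z^2=Z(r):=r^4/(2Mr-a^2)$. For $a=0$ this function is increasing and the claim is clear.

For $a\neq0$, it decreases up to $r=2a^2/3M<|a|$ and increases afterwards. Also $Z(|a|)\ge a^4/M^2\ge r_-^2=Z(r_-)$. So a value that $Z$ takes on $(|a|,r_+)$ is taken nowhere else on $(r_-,r_+)$. It remains to check that $r_n^+>|a|$. This follows from

$$2\,\partial_r\mathcal M_n=1-\frac{a^2}{r^2}-\frac{\lambda_n(r^2-a^2+\lambda_n)}{(R-\lambda_n)^2},\tag{23}$$

which is negative at $r=|a|$ whenever that point is in the range.

The condition $\Delta=0$ of [14] can also be solved as an operator equation, for any direction of the deformation. Let $\xi$ be the central spatial coordinate, let its axis make an angle $\gamma$ with the spin, and put $h^2=r^2+a^2\sin^2\gamma$. For a fixed number $r$, the left side of (7) restricted to a plane $\xi=\mathrm{const}$ has minimum $\xi^2/h^2$, and its quadratic part has determinant $h^2/(rR)^2$. It is therefore a displaced oscillator, and (7) becomes

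$$\frac{\xi^2}{h^2}+\frac{\lambda_nh}{rR}=1 .$$

For $r=r_\pm$ this is a momentum-independent form of $\Delta=0$. It does not locate the horizons, however. For $\gamma=0$, equation (20) shows that $\hat g^{zz}>0$ on level $n$ at $r=r_\pm$.

### Absence of an event horizon

The horizons stop the characteristics of one level, but the field can change level. Suppose that a solution vanishes on all levels above $N$ during some time interval. In the component $N+2$ of (14), only $W^\dagger FW$ reaches level $N$. Hence

$$\overline{W_{N+1,N+2}}\;F_{N+1}\,W_{N+1,N}\,\Phi_N=0 .$$

By (5) and (13) the coefficient is nonzero for $z\ne0$. So $\Phi_N=0$, and by descending induction $\Phi=0$. A region of bounded $r$ contains only finitely many levels, because $\lambda_n\le R$. This gives the following.

**Result 3.** *No nonzero solution remains inside $r\le r_+$, or inside any region of bounded $r$, during any time interval.*

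This is a curved-space counterpart of the known replacement of the light cone by a light wedge under spatial noncommutativity [19].

### Ergosphere

We have $\hat g_{tt}=F-1$. By (9), the ergoregion $F>1$ on level $n$ is

$$(r^2+a^2)\Delta<a^2\lambda_n .\tag{24}$$

It keeps its usual meaning. With $V=u\partial_z+W$, the conserved energy is

$$E=\langle\partial_t\Phi,(1+F)\partial_t\Phi\rangle+\|\nabla\Phi\|^2-\langle V\Phi,FV\Phi\rangle .$$

By (11), $\|V\Phi\|\le\|\nabla\Phi\|$, so $E\ge\langle V\Phi,(1-F)V\Phi\rangle$. Negative energy is therefore possible only if $V\Phi$ meets the region (24).

Let $M>|a|$. The outer boundary $r_n^e$ is the unique root of $R\Delta=a^2\lambda_n$ with $r\ge r_+$. It lies in the range of level $n$ when $\lambda_n<4M^2+a^2$. At a horizon $F=1/u^2>1$, so the ergosurface never touches a horizon, unlike the classical one at the poles. For fixed $n$ and small $\theta$,

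$$r_n^+=r_+-\frac{\lambda_nr_+^2}{R_+(r_+-r_-)}+O(\theta^2),\qquad r_n^e=r_++\frac{\lambda_na^2}{R_+(r_+-r_-)}+O(\theta^2).$$

### Temperature

Let $z_*$ be the position of an outer horizon $r=r_n^+$, and put $\zeta=z-z_*$. Outgoing characteristics leave it as $\zeta\propto e^{\kappa t}$, where $\kappa=(v^+)'$ is the surface gravity. From (15), (20) and (9),

$$\kappa=\frac{(\hat g^{zz})'}{2Fu}=\frac{R\,\partial_r\mathcal M_n}{4M^2r}>0.\tag{25}$$

We now show that $\kappa$ governs the exact modes. Put $\Phi=e^{-i\omega t}\phi(z)$ with $\omega$ real, and $Y=(\sqrt{j+1}\,\phi_j,\phi_j')_j$. Equation (14) becomes $Y'=\mathcal C(z)Y$.

By (8), for complex $z$ in a compact set, both $\Sigma$ and $r^2$ on level $j$ equal $\lambda_j+O(1)$ as $j\to\infty$. So near any point $z>0$ that is not a horizon, $\mathcal C$ is holomorphic and admissible. By (18), every solution with a locally bounded norm $\|Y\|_s$ is analytic there.

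At $z_*$, only level $n$ has $\hat g^{zz}=0$, and the zero is simple. Hence

$$\mathcal C=\frac{\mathcal R}{\zeta}+\sum_{l\ge0}\mathcal C_l\zeta^l ,$$

where the matrices $\delta^l\mathcal C_l$ are uniformly admissible for some $\delta>0$. The residue $\mathcal R$ has a single nonzero row, that of $\phi_n'$, and this row has finitely many entries. Since $B_{nn}=(\hat g^{zz})'-2iFu\,\mathrm{Im}\,W_{nn}$, its diagonal entry is

$$-\frac{B_{nn}-2i\omega Fu}{(\hat g^{zz})'}=i\sigma-1,\qquad \sigma=\frac{\omega-\mu}{\kappa},\qquad\mu=-\mathrm{Im}\,W_{nn}.\tag{26}$$

In particular $\mathcal R^2=(i\sigma-1)\mathcal R$, and the only indicial exponents are $0$ and $i\sigma-1$.

Let $\sigma\neq0$. We seek $Y=\zeta^{i\sigma-1}\sum_kY_k\zeta^k$, where $Y_0$ has the single nonzero component $i\sigma$ in the place of $\phi_n'$. The recursion is

$$Y_k=\frac{1+\mathcal R/k}{k-1+i\sigma}\sum_{l<k}\mathcal C_{k-1-l}Y_l ,\qquad k\ge1 .$$

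By induction $Y_k$ is supported on levels $j\le n+2k$. Admissibility then gives

$$\delta^k\|Y_k\|\le Ck^{-1/2}\sum_{l<k}\delta^l\|Y_l\| .$$

So the coefficients grow at most geometrically, and the series converges for small $\zeta$. We have constructed an exact outgoing mode

$$\Phi=e^{-i\omega t}\,\zeta^{\,i(\omega-\mu)/\kappa}\big(|n\rangle+O(\zeta)\big),\tag{27}$$

in which the bracket is holomorphic.

We define the temperature by the method of Damour and Ruffini [20]. The mode is continued through the upper half $\zeta$-plane, and the ratio of intensities on the two sides of the horizon is read as a Boltzmann factor. For (27) this ratio is exactly $e^{-2\pi(\omega-\mu)/\kappa}$. Using (23) and (25) we obtain the following.

**Result 4.** *Every outer horizon carries the modes (27) for all real $\omega\neq\mu$. Their Boltzmann factor is $e^{-(\omega-\mu)/T_n}$, where*

$$\boxed{T_n=\frac{r^2+a^2}{16\pi M^2r}\left[1-\frac{a^2}{r^2}-\frac{\lambda_n(r^2-a^2+\lambda_n)}{(r^2+a^2-\lambda_n)^2}\right]_{r=r_n^+}.}\tag{28}$$

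*The temperature does not depend on $\omega$ or $m$. It tends to zero as $M\downarrow M_n(a)$, and to the Kerr value (10) as $\theta\to0$ at fixed $n$.*

To interpret $\mu$, write

$$W=\frac rR(\hat x\partial_x+\hat y\partial_y)-\frac{ia}R\hat L,\qquad \hat L=\hat xp_y-\hat yp_x=L+\frac\theta2\nabla_\perp^2 .$$

Equation (13) then gives

$$\mu=\Omega_n\langle n|\hat L|n\rangle=-(2n+1)\Omega_n,\qquad \Omega_n=\frac{a}{(r_n^+)^2+a^2}.$$

So $\Omega_n$ is the angular velocity of the horizon. The expectation value of $\hat L$ differs from $m$ because a state of fixed level has transverse momentum of order $\theta^{-1/2}$.

One may instead leave the azimuthal angle undeformed, as in [14], and replace $\hat L$ by $L$ in $W$. The proof of Result 4 is unchanged, and so is (28), while $\mu=m\Omega_n$.

### Entropy

We drop the index $n$ and use $(r,a)$ as coordinates on the family of black holes, so that $M=\mathcal M(r,a)$. The operator $r\partial_a-a\partial_r$ annihilates $R$. Applying it to $r\mathcal M$ gives

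$$r^2\partial_a\mathcal M-a\mathcal M=ar\,\partial_r\mathcal M-\frac{\lambda ar}{R-\lambda}.$$

Also $dM-\Omega\,dJ=(r^2dM-aM\,da)/R$, and by (20), $2Mr=(R^2-a^2\lambda)/(R-\lambda)$. Combining these relations with (25),

$$dM-\Omega\,dJ=T\,\pi\left(\frac{R^2-a^2\lambda}{R(R-\lambda)}\right)^2dR-\frac{\lambda ar}{R(R-\lambda)}\,da .\tag{29}$$

At fixed $a$ the last term is absent, and partial fractions give

$$\boxed{S=\pi\left[R+2\lambda\ln\frac{R-\lambda}{\lambda}-\frac{2a^4}{\lambda}\ln\Big(1-\frac\lambda R\Big)-\frac{a^4}{R}-\frac{(\lambda-a^2)^2}{R-\lambda}\right].}\tag{30}$$

For small $\lambda$ this is the area law with a logarithmic correction:

$$S=\pi R+2\pi\lambda\big[\ln(R/\lambda)+a^2/R\big]+O(\lambda^2).$$

The last term of (29) cannot be absorbed into $S$. To see this, write $(dM-\Omega\,dJ)/T=\alpha\,dr+\beta\,da$, where $\alpha$ and $\beta$ are rational in $(r,a)$. The function $\alpha$ is regular on the extremal curve $\partial_r\mathcal M=0$. For $a\ne0$ the function $\beta$ has a simple pole there, because $\partial_r^2\mathcal M>0$. So $\partial_r\beta-\partial_a\alpha$ has a double pole. It is thus a nonzero rational function and vanishes on no open set.

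**Result 5.** *The entropy (30) satisfies $dM=T\,dS+\Omega\,dJ$ for all variations at fixed $a$, and this determines it up to a function of $a$. For $\theta>0$, no function satisfies this law for independent variations of $M$ and $J$.*

### The nonrotating case

For $a=0$, equations (21), (28) and (30) reduce to

$$r^3-2Mr^2+2M\lambda_n=0,\qquad T_n=\frac1{4\pi r}\Big(1-\frac{3\lambda_n}{r^2}\Big),$$

$$S_n=\pi\Big[r^2+2\lambda_n\ln\frac{r^2-\lambda_n}{\lambda_n}-\frac{\lambda_n^2}{r^2-\lambda_n}\Big].$$

The first two are exactly the horizon equation and the temperature of Hayward's metric [15], with $-g_{tt}=1-2Mr^2/(r^3+2Ml^2)$ and $l^2=\lambda_n$. Here they follow from a point source and the relation (1).

The outermost horizon has $l^2=\theta$. Its temperature reaches the maximum $1/(18\pi\sqrt\theta)$ at $r=3\sqrt\theta$, and vanishes at the minimal mass $M=\frac{3\sqrt3}4\sqrt\theta$. Similar behaviour was obtained in [5] by assuming a smeared source. The surface $r=2M$ is now the ergosurface, so even a nonrotating black hole has an ergosphere.

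## 5 Final remarks

We have derived the horizons, ergosphere, temperature and entropy of the canonically deformed Kerr black hole from its wave equation, exactly in $\theta$. The outermost horizon, $n=0$, gives the counterparts of the quantities proposed in [14]. They depend only on $M$, $a$ and $\theta$, and they tend to the Kerr values in the commutative limit.

Result 4 also extends to $\theta^{0i}\neq0$. The metric does not contain $\hat t$, and on a mode of frequency $\omega$ these components only shift $\hat x^i$ by a constant proportional to $\theta^{0i}\omega$. A translation removes the shift, so the temperature is unchanged.

The results have three limitations. First, they concern the model (12), in which (1) is imposed in Kerr–Schild coordinates and functions of $\hat\rho^2$ are defined through its spectrum. Second, for $a\ne0$ we have analyzed the wave equation only when the deformation is parallel to the spin. Third, $T_n$ is the local temperature of one horizon. Different levels have different temperatures in general, and by Result 3 they exchange radiation. We have not computed the flux at infinity and do not claim that it is Planckian.
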